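# Finite gauge transformations in two-particle constraint theory beyond the local approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

The finite covariant gauge transformations of constraint theory wave functions and potentials in QED are derived without the eikonal and local approximations. The transformed wave function is the sum of two terms. One reproduces, at lowest order, the dilatation law of Jallouli and Sazdjian. The other, which that law does not contain, is nonlocal and larger by a factor $1/\alpha$. For weak binding it sums to an interaction independent fractional power of the Klein–Gordon operator, $(-H_0)^{-\alpha\xi/2\pi}$. In the same limit the finite transformation of the potential is obtained as an off-shell operator identity, which implies the invariance of the spectrum and of the norm. For arbitrary coupling, spins and masses, the decay bound implied by the Nakanishi representation is shown to force the tail exponent of the wave function to equal a constant plus $\alpha\xi/2\pi$, for almost every gauge parameter $\xi$. Local potentials with a gauge independent Coulomb tail can therefore be exact only on a set of gauges of measure zero. Given a power-like short-distance expansion, the gauge invariance of the critical coupling constant is established independently of locality.

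PACS numbers: 03.65.Pm, 11.10.St, 12.20.Ds.

Keywords: Constraint theory, Bethe–Salpeter equation, Landau–Khalatnikov–Fradkin transformations, nonlocal potentials.

## 1 Introduction

In QED, a change of linear covariant gauge multiplies each $x$-space Green's function of the charged fields by a known factor [1,2]. The Bethe–Salpeter amplitude inherits this rule [3], and bound state energies are unchanged [4]. Most bound state calculations, however, use three-dimensional equations, and the elimination of the relative energy destroys the multiplicative form of the transformation. Covariant gauges also generate infra-red terms that cancel in the energies only between different orders of perturbation theory [5].

Constraint theory [6] eliminates the relative energy covariantly. In this framework, Jallouli and Sazdjian summed leading multiphoton exchange effects into a local potential [7] and then studied its gauge dependence [8]. They derived infinitesimal, interaction dependent laws and showed that the wave equation is weakly invariant, that is, invariant on its solutions.

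To reach finite transformations they made three approximations. The generator was reduced to a local form by an eikonal argument, the potential inside it was frozen at its Feynman gauge value, and a commutator was neglected. The result is a local dilatation of the distance $r$, times a multiplicative factor. It maps local potentials into local potentials and preserves their critical coupling constant, $\alpha_c=1/2$.

We know of no other finite law for constraint theory. The closest related results are the exact solution of static QED in covariant gauges [9] and the infinitesimal law obtained by Sumino for nonrelativistic effective Hamiltonians [10]. For one-particle propagators, the laws of Ref. [1] have been used to relate critical exponents in different gauges and to prove the gauge invariance of a critical flavor number in three dimensions [11]. The gauge dependent power of the propagator near the mass shell is classical [1,12].

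In this paper we treat the finite transformations without any of the three approximations, and obtain three results.

First, in the weak binding limit we find the finite law in closed form for the wave function, and as a convergent operator series for the potential. The latter holds off shell, not only on solutions. The leading term of this law is absent from the local law of Ref. [8], whose dilatation appears one order higher in $\alpha$.

Second, for relativistic bound states we determine the gauge dependence of the large-distance exponent of the wave function. It shows that locality of the exact potential cannot be preserved by gauge transformations.

Third, we show that the gauge invariance of the critical coupling constant nevertheless holds beyond the local approximation.

Each result uses one customary property of the Feynman gauge amplitudes. These are stated as assumptions (A), (B) and (C) where they are needed.

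The four-dimensional laws are recalled in Sec. 2 and projected on the constraint hypersurface in Sec. 3. The weak binding limit is solved in Sec. 4. Section 5 treats large and short distances at arbitrary coupling. Section 6 contains the conclusions.

## 2 Finite gauge transformations of Green's functions and Bethe–Salpeter amplitudes

We consider two particles of opposite charges, with masses $m_1$, $m_2$ and spin $0$ or $\frac12$. The photon propagator and the parameter $\nu$ are defined by

$$
D_{\rho\sigma}(k)=-\Big(g_{\rho\sigma}-\xi\frac{k_\rho k_\sigma}{k^2}\Big)\frac{i}{k^2+i0},\qquad \nu=\frac{\alpha\xi}{4\pi}. \tag{2.1}
$$

Quantities without the index $\xi$ refer to the Feynman gauge. We work in the c.m. frame, with Euclidean times, and write $x=x_1-x_2=(\tau,\mathbf x)$, $r=|\mathbf x|$ and $|x|^2=\tau^2+r^2$.

The Euclidean Fourier transform of $1/k^4$ is $-(16\pi^2)^{-1}\ln|x|^2$, up to a constant. The laws of Refs. [1,2] for the propagators $G_a$ and the four-point function $G$ then read

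$$
G_{a\xi}=(\mu|x_a-y_a|)^{2\nu}G_a\qquad(a=1,2), \tag{2.2}
$$

$$
G_\xi=\big(\mu^2|x_1-x_2|\,|y_1-y_2|\,\chi\big)^{2\nu}G,\qquad 
\chi=\frac{|x_1-y_1|\,|x_2-y_2|}{|x_1-y_2|\,|x_2-y_1|}. \tag{2.3}
$$

The arbitrary mass $\mu$ fixes the normalization of the fields.

When the time $T$ between the ingoing and outgoing pairs becomes large, $\chi$ tends to $1$. Bound state poles thus keep their positions, and the Bethe–Salpeter amplitude transforms as [3]

$$
\Phi_\xi=(\mu|x|)^{2\nu}\,\Phi . \tag{2.4}
$$

This is also the starting point of Ref. [8]. The numerator of $\chi$ comes from radiative corrections. We keep it, since otherwise a factor $T^{-4\nu}$ would turn the pole into a branch point.

The constraint $C$ is $p_1^2-m_1^2=p_2^2-m_2^2$. For total mass $P_L$, it fixes the individual energies and makes the two Klein–Gordon operators equal to a single operator $H_0$:

$$
p_{1L,2L}=\frac{P_L}{2}\pm\frac{m_1^2-m_2^2}{2P_L},\qquad 
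\Lambda\equiv-H_0=\kappa^2+\mathbf p^2,\qquad \kappa^2=m_a^2-p_{aL}^2 . \tag{2.5}
$$

We consider stable bound states with $0<p_{aL}<m_a$, and define the internal amplitude by

$$
\Phi=e^{-p_{1L}\tau_1-p_{2L}\tau_2}\,\phi(\tau,\mathbf x).
$$

**(A)** *The function $\phi$ is smooth for $x\neq0$. For $|x|\geq1$, in some unit of length, $\phi$ and each of its derivatives obey a bound of the form*

$$
|\partial^k\phi|\leq C\,|x|^n\,e^{-\max(\kappa r,\ \epsilon|\tau|)},\qquad \epsilon=\min_a\,(m_a-p_{aL}). \tag{2.6}
$$

This property follows from the Nakanishi representation [13], which in our variables is

$$
\phi=\int_{-p_{2L}}^{p_{1L}}dq\int_0^\infty d\gamma\ g(q,\gamma)\,e^{q\tau}\,D(x;\kappa^2+q^2+\gamma). \tag{2.7}
$$

Here $D(x;m^2)$ is the free Euclidean propagator and $g$ is a tempered distribution. Spin adds finitely many derivatives. The exponential behavior of the integrand is at most $\exp\big(q\tau-\sqrt{\kappa^2+q^2}\,|x|\big)$. This is bounded by $e^{-\kappa r}$ by the Schwarz inequality, and by $e^{-\epsilon|\tau|}$ because of the range of $q$. Derivatives with respect to $q$ and $\gamma$ only produce powers of $|x|$.

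## 3 Finite gauge transformations on the constraint hypersurface

Let $G_0=G_1G_2$, and let $T$ now denote the scattering amplitude, $G=G_0+G_0TG_0$. The constraint theory wave function and potential are defined by [7,8]

$$
\widetilde\Psi=-\frac{i}{2P_L}H_0\Phi\big|_C,\qquad 
\widetilde V=\widetilde T\,(1-\widetilde g_0\widetilde T)^{-1}, \tag{3.1}
$$

with $\widetilde g_0=H_0G_0|_C$ and $\widetilde T=\frac{i}{2P_L}T|_{C,C'}$. The wave equation is $(\widetilde g_0^{-1}+\widetilde V)\widetilde\Psi=0$. The inverse of the wave operator equals $\widetilde g_0-\widetilde g_0\widetilde T\widetilde g_0$ and is therefore linear in the Green's functions:

$$
(\widetilde g_0^{-1}+\widetilde V)^{-1}_\xi=H_0G_{0\xi}\big|_C-\frac{i}{2P_L}\,H_0\,(G_\xi-G_{0\xi})\big|_{C,C'}\,H_0 . \tag{3.2}
$$

With our definition of $\phi$, imposing $C$ amounts to integrating over the relative time $x_L=-i\tau$. Equation (2.4) gives at once

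$$
\widetilde\Psi_\xi(\mathbf x)=N\int_{-\infty}^{\infty}d\tau\,\big[\mu^2(\tau^2+r^2)\big]^\nu\phi(\tau,\mathbf x),\qquad N=\frac{\Lambda}{2P_L}. \tag{3.3}
$$

The derivative of this formula with respect to $\xi$ is the general infinitesimal law of Ref. [8]. By (A), $\widetilde\Psi_\xi(\mathbf x)$ is an entire function of $\nu$ for $r>0$.

The integral receives contributions from two ranges of the relative time, which can be separated exactly. For $|\nu|<\frac12$, the function

$$
k_\nu(u)=(1+u^2)^\nu-|u|^{2\nu}
$$

is integrable and has a constant sign. Call its integral $c_\nu$. Then

$$
\int d\tau\,\big[(\tau^2+r^2)^\nu-|\tau|^{2\nu}\big]=c_\nu\, r^{1+2\nu}.
$$

Differentiation with respect to $r^2$ turns the left-hand side into a beta function and gives

$$
c_\nu=\frac{2\nu\sqrt\pi\ \Gamma(\frac12-\nu)}{(1+2\nu)\,\Gamma(1-\nu)}=\frac{\alpha\xi}{2}+O(\nu^2). \tag{3.4}
$$

Equation (3.3) becomes

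$$
\widetilde\Psi_\xi=N\int d\tau\,|\mu\tau|^{2\nu}\phi(\tau,\mathbf x)\ +\ c_\nu\,N\,r\,(\mu r)^{2\nu}\,\langle\phi\rangle , \tag{3.5}
$$

where $\langle\phi\rangle=c_\nu^{-1}\int du\,k_\nu(u)\,\phi(ru,\mathbf x)$ is an average, with positive weight, over times $|\tau|\sim r$.

If $\phi$ varies little on this time scale, then $\langle\phi\rangle\simeq\phi(0,\mathbf x)$, which for weak binding equals $\widetilde\Psi$. To first order in $\xi$, the second term of Eq. (3.5) is then

$$
-\frac{\alpha\xi}{4P_L}\,H_0\,r\,\widetilde\Psi . \tag{3.6}
$$

This is the local law of Sec. 4 of Ref. [8], apart from an eikonal factor $1+O(\alpha/P_Lr)$. Its part $[H_0,r]$ generates the dilatation.

The local law thus treats the first term of Eq. (3.5) as gauge independent. We now evaluate that term.

## 4 Gauge transformations in the weak binding limit

Let $M=m_1+m_2$, $m_R=m_1m_2/M$ and $E=P_L-M<0$. The nonrelativistic operators are

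$$
\omega_a=\frac{\Lambda}{2m_a},\qquad \omega=\omega_1+\omega_2=\frac{\mathbf p^2}{2m_R}-E,\qquad h=\omega+V,\qquad V=-\frac\alpha r, \tag{4.1}
$$

and $N=\omega_1\omega_2/\omega$. Distances scale as $1/(m_R\alpha)$ and times as $1/(m_R\alpha^2)$.

**(B)** *In these units, the Feynman gauge functions $\phi$ and $G$ tend to those of the Schrödinger theory when $\alpha\to0$. The limit can be taken under the integrals (3.2) and (3.3), locally uniformly in complex $\nu$.*

For $G$ this is needed only for $E$ below the ground state. We take the limit at fixed $\nu$, which retains all powers of $\alpha\xi$. Spatial separations are smaller than time separations by a factor $\alpha$, so every distance in Eqs. (2.2)–(2.4) reduces to a time difference.

### The wave function

Between the annihilations of the two particles, the remaining one propagates freely. Hence, with $h\psi=0$,

$$
\phi=\theta(\tau)\,e^{-\omega_1\tau}\psi+\theta(-\tau)\,e^{\omega_2\tau}\psi . \tag{4.2}
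$$

Inserting this in Eq. (3.3) and using $N/\omega_a=m_a/M$, we obtain

$$
\widetilde\Psi_\xi=U_\nu\,\psi,\qquad 
U_\nu=\Gamma(1+2\nu)\,\frac{m_1^{1+2\nu}+m_2^{1+2\nu}}{M}\,\Big(\frac{2\mu}{-H_0}\Big)^{2\nu},\qquad \nu>-\tfrac12 . \tag{4.3}
$$

*In the weak binding limit, the finite gauge transformation is a fractional power of $H_0$ and does not involve the interaction.*

For the Coulomb ground state, $\psi(\mathbf p)\propto\Lambda^{-2}$, so that

$$
\widetilde\Psi_\xi(\mathbf p)\propto\Lambda^{-2-2\nu},\qquad 
\widetilde\Psi_\xi(\mathbf x)\propto(\kappa r)^{\frac12+2\nu}K_{\frac12+2\nu}(\kappa r). \tag{4.4}
$$

At large distances this behaves as $r^{2\nu}e^{-\kappa r}$.

Since the convergence is uniform in $\nu$, it extends to the derivative at $\nu=0$. For fixed $\xi$ we therefore have

$$
\widetilde\Psi_\xi-\widetilde\Psi=-\frac{\alpha\xi}{2\pi}\,\ln\frac{\Lambda}{\Lambda_0}\ \psi+o(\alpha), \tag{4.5}
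$$

where $\ln\Lambda_0=\sum_a(m_a/M)\ln(2m_a\mu)-\gamma_E$.

This change is of order $\alpha\xi$, whereas the term (3.6) is of order $\alpha^2\xi$. It depends on $\mathbf p$ and cannot be absorbed in a normalization constant.

### The potential

We normalize the operator (3.2) so that it equals $h^{-1}$ for $\nu=0$. For fermions we restrict it to the large components. It then reads

$$
\mathcal G_\nu=N\,G_{0\xi}\big|_C+N\,(G_\xi-G_{0\xi})\big|_{C,C'}\,N . \tag{4.6}
$$

In what follows $|\nu|\leq\frac15$, and $C$, when it appears in an inequality, is a constant depending only on the mass ratio.

We first set $V=0$. Let $t_1$, $t_2$ be the lengths of the time intervals during which the two particles exist, and $z$ the distance between the midpoints of these intervals. Equations (2.2) and (2.3) give

$$
\mathcal G^{(0)}_\nu=\int_0^\infty dt_1dt_2\,(\mu^2t_1t_2)^{2\nu}\,e^{-\omega_1t_1-\omega_2t_2}\,\big[N+N^2J_\nu(t_1,t_2)\big], \tag{4.7}
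$$

$$
J_\nu=\int_{-\infty}^\infty dz\,\bigg[\,\Big|\frac{4z^2-(t_1-t_2)^2}{4z^2-(t_1+t_2)^2}\Big|^{2\nu}-1\bigg].
$$

The function $J_\nu$ is homogeneous of degree one and bounded by $C(t_1+t_2)$. By scaling,

$$
\mathcal G^{(0)}_\nu=b_\nu\,U_\nu^2\,\omega^{-1}, \tag{4.8}
$$

where $b_\nu$ is a number, analytic in $\nu$, with $b_0=1$.

The interaction acts only while both particles exist. Let $s$ be the length of this overlap, and let $\tau$, $\tau'$ now be the moduli of the final and initial relative times. If particle $a$ is annihilated last and particle $b$ is created first, the interaction dependent part of $G$ is

$$
e^{-\omega_a\tau}\,\big(e^{-hs}-e^{-\omega s}\big)\,e^{-\omega_b\tau'}.
$$

The ratio $\chi$ equals $\chi_0$ for $a=b$ and $\chi_0^{-1}$ for $a\neq b$, where

$$
\chi_0=\frac{s\,(s+\tau+\tau')}{(s+\tau)(s+\tau')}=1-\frac{\tau\tau'}{(s+\tau)(s+\tau')}. \tag{4.9}
$$

If $\chi$ is replaced by $1$, the three integrations factorize and yield $U_\nu(h^{-1}-\omega^{-1})U_\nu$. Adding the remainder and Eq. (4.8), we find

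$$
\mathcal G_\nu=U_\nu\,\big(h^{-1}+Q_\nu\big)\,U_\nu , \tag{4.10}
$$

$$
Q_\nu=\frac{b_\nu-1}{\omega}+\sum_{a,b}\int_0^\infty d\tau\,d\tau'\ W_a(\tau)\,K_{ab}(\tau,\tau')\,W_b(\tau'), \tag{4.11}
$$

with

$$
W_a(\tau)=U_\nu^{-1}N(\mu\tau)^{2\nu}e^{-\omega_a\tau},\qquad 
K_{ab}=\int_0^\infty ds\,\big(\chi_0^{\pm2\nu}-1\big)\big(e^{-hs}-e^{-\omega s}\big). \tag{4.12}
$$

The upper sign applies when $a=b$.

To invert Eq. (4.10), we must show that $Q_\nu$ is small and has no bound state poles. The function $\chi_0^{\pm2\nu}-1$ is analytic for $\mathrm{Re}\,s>0$ and decreases as $s^{-2}$. For $E$ below the ground state we may therefore rotate the contour to $s=it$. The rotated integral continues $K_{ab}$ through $\mathrm{Im}\,E>0$ to every real $E<0$, where both exponentials are unitary.

Take $\tau\leq\tau'$. On the new contour,

$$
|\chi_0-1|\leq\min\Big(1,\frac\tau t\Big)\min\Big(1,\frac{\tau'}{t}\Big),\qquad |\chi_0|\geq\frac{t}{t+\tau}. \tag{4.13}
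$$

For $t\geq2\tau$ we have $|\chi_0-1|\leq\frac12$, hence $|\chi_0^{\pm2\nu}-1|\leq C|\nu|\,|\chi_0-1|$. This range contributes at most $C|\nu|\,\tau\,[1+\ln(\tau'/\tau)]$ to the norm of $K_{ab}$.

For $t\leq2\tau$ we have $|\ln\chi_0|\leq L\equiv3+\ln(3\tau/t)$, hence $|\chi_0^{\pm2\nu}-1|\leq2|\nu|Le^{2|\nu|L}$. This range contributes at most $C|\nu|\,\tau$.

Using the symmetry between $\tau$ and $\tau'$, we conclude that

$$
\|K_{ab}\|\leq C|\nu|\,\sqrt{\tau\tau'}\ w\Big(\ln\frac{\tau'}{\tau}\Big),\qquad w(u)=(1+|u|)\,e^{-|u|/2}. \tag{4.14}
$$

Next, $\omega^{1/2}W_a(\tau)$ is a constant times $\tau^{-3/2}(\omega\tau)^{3/2+2\nu}e^{-\omega_a\tau}$. For a square integrable function $f$, define

$$
F_{a,f}(\tau)=\big\|(\omega\tau)^{3/2+2\nu}e^{-\omega_a\tau}f\big\|.
$$

Integrating over $\tau$ at fixed $\mathbf p$ gives $\int F_{a,f}^2\,d\tau/\tau\leq C\|f\|^2$. The matrix element of the $(a,b)$ term of Eq. (4.11), taken between $\omega^{1/2}f$ and $\omega^{1/2}g$, is bounded by

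$$
C|\nu|\int\frac{d\tau}{\tau}\frac{d\tau'}{\tau'}\ F_{a,f}(\tau)\ w\Big(\ln\frac{\tau'}{\tau}\Big)\,F_{b,g}(\tau')\ \leq\ C|\nu|\,\|f\|\,\|g\| .
$$

The last step is Young's convolution inequality in the variable $\ln\tau$, which applies because $w$ is integrable. Since $b_\nu-1=O(\nu)$, we have proved that

$$
\big\|\omega^{1/2}Q_\nu\,\omega^{1/2}\big\|\leq C|\nu|\qquad\text{for all }E<0 . \tag{4.15}
$$

The operator $\omega^{-1/2}h\,\omega^{-1/2}$ has the eigenvalues $1-\alpha m_R/(n\kappa)$, $n=1,2,\dots$, so its norm is at most $1+\alpha m_R/\kappa$. When $C|\nu|(1+\alpha m_R/\kappa)<1$, Eq. (4.10) can therefore be inverted by a geometric series, convergent in the sense of quadratic forms. The wave operator in the gauge $\xi$ is

$$
h_\xi\equiv\mathcal G_\nu^{-1}=U_\nu^{-1}\,(1+hQ_\nu)^{-1}\,h\ U_\nu^{-1}
=U_\nu^{-1}\big(h-hQ_\nu h+hQ_\nu hQ_\nu h-\cdots\big)U_\nu^{-1}. \tag{4.16}
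$$

*Equation (4.16) is the finite transformation law of $\widetilde g_0^{-1}+\widetilde V$ for weak binding. It is an operator identity, valid without use of the wave equation.*

Because $1+hQ_\nu$ is invertible, the solutions of $h_\xi\widetilde\Psi_\xi=0$ are exactly the functions $U_\nu\psi$ with $h\psi=0$. No level is shifted, created or lost. The norm is the expectation value of $-\partial h_\xi/\partial E$. The terms containing $Q_\nu$ have a factor $h$ on each side, and the terms containing $\partial U_\nu^{-1}/\partial E$ have a factor $h\psi$. Neither kind contributes, so the norm equals $\langle\psi|\psi\rangle$ in every gauge.

For equal masses, $Q_\nu=O(\nu^2)$. Indeed, $W_1=W_2$, so the first order terms of $K_{ab}$ cancel in the sum over $a$ and $b$. The first term of Eq. (4.7) equals $U_\nu^2/\omega$. Finally, $J_\nu=O(\nu^2)$, because $\int dz\,\ln|1-c^2/z^2|=0$ for real $c$. Hence

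$$
h_\xi=h+\frac{\alpha\xi}{2\pi}\Big\{\ln\frac{\Lambda}{\Lambda_0},\ h\Big\}+O(\nu^2)\qquad(m_1=m_2=m). \tag{4.17}
$$

Radiative corrections were excluded in Ref. [8], but they are not the only source of this nonlocality. To see this, consider the first order in $V$ and in $\nu$, for equal masses. Let $t_a$ and $t'_a$ be the times that particle $a$ spends after and before the Coulomb exchange. They have exponential weights with rates $\lambda=\Lambda/2m$ and $\lambda'=\Lambda'/2m$, for which

$$
\langle\ln|t_1-t_2|\rangle=-\gamma_E-\ln\lambda,\qquad 
\langle\ln(t_1+t'_2)\rangle=-\gamma_E-\frac{\lambda\ln\lambda'-\lambda'\ln\lambda}{\lambda-\lambda'} .
$$

The four factors of Eq. (2.3) that come from exchanged photons then give

$$
\delta_\xi V(\mathbf p,\mathbf p')\Big|_{\rm exch}=-\frac{\alpha\xi}{2\pi}\ \frac{\Lambda+\Lambda'}{\Lambda-\Lambda'}\,\ln\frac{\Lambda}{\Lambda'}\ \ V(\mathbf p-\mathbf p'). \tag{4.18}
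$$

In the construction of the local potential [7], $\Lambda$ and $\Lambda'$ are identified, and the remaining $1/r$ terms of order $\alpha^2$ are removed by a finite renormalization of $\widetilde g_0$. The first step turns the factor in Eq. (4.18) into a constant, and the second removes it. This is why the local scheme does not see such a term.

## 5 Properties of the exact transformations at large and short distances

We now drop assumption (B). The coupling constant and the binding energy are arbitrary.

### Large distances

Define the tail exponent

$$
\beta(\xi)=\limsup_{r\to\infty}\ \frac{\ln\big(e^{\kappa r}\,|\widetilde\Psi_\xi(\mathbf x)|\big)}{\ln r}, \tag{5.1}
$$

where the maximum over directions and spin components is understood. We shall prove the following statement.

*Under assumption (A), there is a constant $\beta_0$, possibly equal to $-\infty$, such that*

$$
\beta(\xi)=\beta_0+\frac{\alpha\xi}{2\pi} \tag{5.2}
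$$

*for all real $\xi$ outside a set of measure zero. On that set $\beta(\xi)$ can only be smaller.*

The difficulty is that $\phi$ may change sign, so that cancellations in Eq. (3.3) could depend on $\xi$. We control them through analyticity in $\nu$. Consider the entire functions

$$
f_{\mathbf x}(\nu)=(\mu r)^{-2\nu}\,e^{\kappa r}\,\widetilde\Psi_\xi(\mathbf x).
$$

The operator $N$ acts under the integral through

$$
\nabla^2\big(|x|^{2\nu}\phi\big)=|x|^{2\nu}\Big[\nabla^2\phi+\frac{4\nu\,\mathbf x\cdot\nabla\phi+6\nu\phi}{|x|^2}+\frac{4\nu(\nu-1)r^2}{|x|^4}\,\phi\Big].
$$

Set $\tau=ru$ and use the bound (2.6). For $r\geq1$,

$$
|f_{\mathbf x}(\nu)|\leq C(1+|\nu|)^2\,r^{n+1}\!\int du\,(1+u^2)^{\mathrm{Re}\,\nu+n/2}\,e^{-\max(0,\ \epsilon|u|-\kappa)}\leq B(\nu)\,r^{n+1}, \tag{5.3}
$$

where $B\geq1$ is continuous on the complex plane. The essential point is that the power of $r$ does not depend on $\nu$.

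We use four standard results of potential theory [14].

1. If a family of subharmonic functions is locally bounded above, the upper semicontinuous regularization of its supremum is subharmonic. It equals the supremum outside a polar set (Brelot–Cartan).
2. A decreasing limit of subharmonic functions on the plane is subharmonic or identically $-\infty$.
3. A subharmonic function that is bounded above on the whole plane is constant.
4. A countable union of polar sets meets the real axis in a set of measure zero.

For $R=2,3,\dots$, define

$$
v_R(\nu)=\sup_{r\geq R}\ \frac{\ln|f_{\mathbf x}(\nu)|}{\ln r}\ \leq\ n+1+\frac{\ln B(\nu)}{\ln R}. \tag{5.4}
$$

Each function in the supremum is subharmonic or identically $-\infty$. By the first result, so is the regularization $v_R^*$, which obeys the same bound. The $v_R^*$ decrease to a function bounded by $n+1$ on the whole plane. By the second and third results, this limit is a constant $\beta_0$.

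Therefore $\lim_R v_R\leq\beta_0$ everywhere, with equality outside a countable union of polar sets. For real $\nu$, $\lim_R v_R=\beta(\xi)-2\nu$. The fourth result completes the proof.

The explicit solution (4.4) illustrates Eq. (5.2), with $\beta_0=0$.

We now compare with local potentials. Suppose that the wave equation reduces at large distances to radial equations

$$
u''=\Big[\kappa^2-\frac{2\kappa\eta}{r}+O(r^{-2})\Big]u,\qquad u=r\widetilde\Psi, \tag{5.5}
$$

with a gauge independent Coulomb parameter $\eta>0$. The decreasing solutions behave as $u\sim r^\eta e^{-\kappa r}$, so that $\beta=\eta-1$. By Eq. (5.2), this value occurs for at most one $\xi$ outside the exceptional set.

*The gauges in which the exact wave function obeys a local equation of the type (5.5) form a set of measure zero.*

In particular, the transformation of Ref. [8] shifts $r$ by a constant at large distances, and its multiplicative factor tends to a constant. It leaves $\beta$ unchanged and cannot be the exact gauge transformation of the wave function (3.1). It remains a valid equivalence between local wave equations, and the spectra computed with them are unaffected.

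For an $S$-state of spin-0 particles with $\phi\geq0$, the conclusion sharpens to *at most one gauge*. In that case Eq. (3.3) gives, for $\xi'>\xi$,

$$
N^{-1}\widetilde\Psi_{\xi'}\ \geq\ (\mu r)^{2(\nu'-\nu)}\,N^{-1}\widetilde\Psi_\xi .
$$

If Eq. (5.5) held in both gauges, $N^{-1}\widetilde\Psi_\xi$ and $N^{-1}\widetilde\Psi_{\xi'}$ would both behave as nonzero multiples of $r^\eta e^{-\kappa r}$. This contradicts the inequality.

The static model provides a check to all orders in $\alpha$. For equal masses, the Green's function of Ref. [9] has a pole at $P_L=2m-\alpha/r$. Up to a factor independent of $r$, its residue gives

$$
\phi_\xi=\big[\mu^2(\tau^2+r^2)\big]^{\bar\nu}\exp\Big(-\frac\alpha\pi\,\frac\tau r\arctan\frac\tau r\Big),\qquad \bar\nu=\frac{\alpha(\xi+2)}{4\pi}. \tag{5.6}
$$

Here $\Lambda=m\alpha/r$ and $N=\alpha/4r$. The substitution $\tau=ru$ yields

$$
\widetilde\Psi_\xi\ \propto\ r^{2\bar\nu}\ \propto\ (-H_0)^{-\alpha(\xi+2)/2\pi}, \tag{5.7}
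$$

whose gauge dependent power of $H_0$ is that of Eq. (4.3). An energy independent local potential would give a residue independent of $r$. In the static model this happens only in the Fried–Yennie gauge $\xi=-2$ [15], and not in the Feynman gauge.

### Short distances

Without vacuum polarization the coupling does not run, and scale invariance at short distances leads to the following form of the amplitude.

**(C)** *Near $x=0$, $\phi$ has an asymptotic expansion, which may be differentiated term by term,*

$$
\phi\sim\sum_j|x|^{\gamma_j}\,Y_j(\hat x),\qquad \mathrm{Re}\,\gamma_j\to\infty, \tag{5.8}
$$

*where $Y_j$ is a (possibly matrix valued) hyperspherical harmonic of degree $l_j$. For $\alpha<\alpha_c$ the exponents are real. For $\alpha>\alpha_c$ the two leading terms have $l=0$ and exponents $\gamma_0\pm i\sigma$, with $\sigma\neq0$.*

This is the usual description of the fall to the center [16]. We assume it in the Feynman gauge only.

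The Fourier transform of a homogeneous function is given by the formula [17]

$$
\int d^4x\ e^{-ip\cdot x}\,|x|^d\,Y_l(\hat x)=A_l(d)\,|p|^{-4-d}\,Y_l(\hat p),\qquad 
A_l(d)=(-i)^l\,2^{d+4}\pi^2\,\frac{\Gamma\big(\frac{l+d+4}{2}\big)}{\Gamma\big(\frac{l-d}{2}\big)}, \tag{5.9}
$$

understood for $p\neq0$ and continued analytically in $d$. By (A), the region away from $x=0$ contributes terms that decrease faster than any power of $p$. The constraint sets $p_4=0$. In every gauge in which $\phi_\xi$ is integrable at the origin, we thus have, for $|\mathbf p|\to\infty$,

$$
\widetilde\Psi_\xi(\mathbf p)\sim\frac{\kappa^2+\mathbf p^2}{2P_L}\,\mu^{2\nu}\sum_jA_{l_j}(\gamma_j+2\nu)\ |\mathbf p|^{-4-\gamma_j-2\nu}\ Y_j(0,\hat{\mathbf p}). \tag{5.10}
$$

All exponents are shifted by the same real number. For $\alpha<\alpha_c$, no oscillating term can therefore appear in any gauge.

For $\alpha>\alpha_c$, the two leading terms cannot disappear. Their harmonics are constants and survive the projection, and $A_0(d)$ has neither zeros nor poles for nonreal $d$. The wave function then oscillates in $\ln|\mathbf p|$ with the same frequency $\sigma$ in all these gauges.

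*The critical coupling constant of constraint theory, and the oscillation frequency above it, are gauge invariant without any local approximation.*

The individual exponents are not invariant, although they are preserved by the dilatation of Ref. [8]. The use of the transformation (2.4) to compare exponents follows the propagator arguments of Ref. [11]. The additional point here is that the conclusion survives the three-dimensional projection.

## 6 Summary and concluding remarks

The finite gauge transformation of a constraint theory wave function has two parts. Relative times of the order of the interparticle distance produce the local dilatation found by Jallouli and Sazdjian. Relative times of the order of the inverse binding energy produce a larger, nonlocal effect.

For weak binding, the nonlocal part sums to the operator (4.3). The wave operator then obeys the off-shell identity (4.16), which preserves the spectrum and the norm. At arbitrary coupling, the tail exponent varies linearly with $\xi$ almost everywhere, which excludes local potentials with a fixed Coulomb tail in almost all gauges. The critical coupling constant is gauge invariant nonetheless.

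These results have definite limits. Assumptions (A)–(C) have not been derived from nonperturbative QED. The closed law for the potential is restricted to weak binding and to the domain of convergence of the series (4.16). We have not computed $\beta_0$, nor the value of $\alpha_c$ beyond the local approximation, which need not be $1/2$.

Two practical choices are suggested. One may work in the Fried–Yennie gauge, which the static model singles out. Alternatively, one may replace the weight $-H_0$ in the projection (3.1) by $(-H_0)^{1+\alpha\xi/2\pi}$. By Eq. (4.3), this removes the leading gauge dependence of the wave function, up to a constant factor.

## References

[1] L.D. Landau and I.M. Khalatnikov, Sov. Phys. JETP 2 (1956) 69; E.S. Fradkin, Sov. Phys. JETP 2 (1956) 361; B. Zumino, J. Math. Phys. 1 (1960) 1.

[2] N. Ahmadiniaz, J.P. Edwards, J. Nicasio and C. Schubert, arXiv:2012.10536.

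[3] R. Barbieri, M. Ciafaloni and P. Menotti, Nuovo Cimento 55A (1968) 701.

[4] G. Feldman, T. Fulton and D.L. Heckathorn, Nucl. Phys. B167 (1980) 364; B174 (1980) 89.

[5] S. Love, Ann. Phys. (N.Y.) 113 (1978) 153.

[6] I.T. Todorov, Phys. Rev. D 3 (1971) 2351; H.W. Crater and P. Van Alstine, Ann. Phys. (N.Y.) 148 (1983) 57; H. Sazdjian, Phys. Rev. D 33 (1986) 3401.

[7] H. Jallouli and H. Sazdjian, *The relativistic two-body potentials of constraint theory from summation of Feynman diagrams*, hep-ph/9602241.

[8] H. Jallouli and H. Sazdjian, *Gauge transformations in relativistic two-particle constraint theory*, hep-th/9609117.

[9] H. Jallouli and H. Sazdjian, *There are no abnormal solutions of the Bethe–Salpeter equation in the static model*, hep-th/9512172, Eqs. (10)–(12).

[10] Y. Sumino, hep-ph/9910424.

[11] I.J.R. Aitchison, N.E. Mavromatos and D. McNeill, hep-th/9701087; A. Bashir, A. Raya, S. Sánchez-Madrigal and C.D. Roberts, arXiv:0905.1337.

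[12] A. Grozin, arXiv:1305.4245, Sec. 1.4.

[13] N. Nakanishi, Suppl. Prog. Theor. Phys. 43 (1969) 1; *Graph Theory and Feynman Integrals* (Gordon and Breach, New York, 1971).

[14] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Chaps. 2, 3 and 5.

[15] H.M. Fried and D.R. Yennie, Phys. Rev. 112 (1958) 1391.

[16] V.A. Miransky, Nuovo Cimento 90A (1985) 149.

[17] E.M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton University Press, 1971), Chap. IV.
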